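# A short proof of the Ribeiro–Yakubovich theorem on critical zeros of shifted combinations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ribeiro and Yakubovich proved that certain combinations of vertical shifts of a completed zeta function, weighted by Kummer's function, have infinitely many zeros on the critical line. We give a short, self-contained proof for the full range of parameters, under weaker hypotheses on the shifts. One Cauchy integral replaces their Bessel summation formulas, and a trivial upper bound for moments replaces their Diophantine argument. The same proof gives their theorems on Epstein zeta functions, Dirichlet characters and cusp forms.

## 1. Introduction

Let $\theta(x)=\sum_{n\in\mathbb Z}e^{-\pi n^2x}$. For $\alpha>0$ write $\theta(x)^\alpha=1+\sum_{n\ge1}r_\alpha(n)e^{-\pi nx}$. Let $\eta_\alpha(s)$ be the analytic continuation of $\pi^{-s}\Gamma(s)\sum_{n\ge1}r_\alpha(n)n^{-s}$, a function studied by Lagarias and Rains [5]. Kummer's function is
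$$ {}_1F_1(s;r;w)=\sum_{n\ge0}\frac{(s)_n\,w^n}{(r)_n\,n!},\qquad (s)_n=s(s+1)\cdots(s+n-1).$$

**Theorem 1.** *Let $c_j,\lambda_j$ be real numbers with $\sum|c_j|<\infty$ and $\sup|\lambda_j|<\infty$. Let $r=\alpha/2$ and $\eta=\eta_\alpha$, and suppose $|\operatorname{Re}z|,|\operatorname{Im}z|<\sqrt{\pi\alpha/2}$. Then*
$$F(s)=\sum_{j}c_j\,\eta(s+i\lambda_j)\left\{{}_1F_1\Big(r-s-i\lambda_j;r;\frac{z^2}4\Big)+{}_1F_1\Big(r-\bar s+i\lambda_j;r;\frac{\bar z^2}4\Big)\right\}\tag{1}$$
*has infinitely many zeros on the line $\operatorname{Re}s=r/2$.*

### Previous results

A single term with $\alpha=1$ and $z=0$ gives Hardy's theorem [4]. For $\alpha=1$, Dixit, Robles, Roy and Zaharescu [3] treated combinations with $z=0$. Dixit, Kumar, Maji and Zaharescu [2] then introduced the parameter $z$. Their stated region also includes two unbounded quadrants, which we do not consider.

Theorem 1 is the main theorem of Ribeiro and Yakubovich [7, Theorem 1.1], who assume in addition that the $\lambda_j$ are distinct and attain their bounds. They note that the bounds need not be attained when $\eta$ is entire [7, Remark 5.4], but $\eta_\alpha$ has poles. Ribeiro [6] later obtained $\gg\sqrt T/\log T$ zeros up to height $T$, for symmetric combinations with $z$ real and $|z|\le\frac16\sqrt{\pi\alpha/2}$. His argument uses the summation formulas of [7].

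The only earlier proof for all $\alpha$ and the whole square that I know of is the one in [7]. It has three parts:

1. a summation formula with $J$- and $I$-Bessel functions, justified by Whittaker asymptotics, Stirling's formula and convexity bounds;
2. coefficient bounds and a functional equation for two auxiliary Dirichlet series, followed by Bessel estimates;
3. a proof that a sequence of moments changes sign infinitely often, using a dominant shift and Kronecker's theorem.

### What is new

The proof below uses none of these tools. We write multiplication by Kummer's function as a Cauchy integral and estimate that integral on one circle. This replaces parts 1 and 2, and yields exactly the square in Theorem 1. Part 3 is unnecessary, because an upper bound for the moments suffices. This also removes the extra hypotheses on the shifts.

Section 4 deduces Theorems 1.2–1.4 of [7], two of them with enlarged regions for $z$. No result of [2], [3], [5], [6] or [7] is used.

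The overall strategy of taking moments and using the decay of $\theta$ at $i$ is Hardy's. The operator in Step 2 is a Hadamard product integral. It is a contour form of the Cohen–Kuznetsov series (see [8, §5.2]), although we need no facts about that series.

## 2. The properties of $\theta^\alpha$ that we use

Let $H=\{x:\operatorname{Re}x>0\}$. Powers of $x\in H$ take their principal values. The letter $\gamma$ denotes a positive constant that may change from line to line.

Let $r,A>0$ and $a_0\in\mathbb R$. Let $\Theta$ be holomorphic on $H$ and satisfy:

- **(H1)** $\Theta(1/x)=x^r\,\overline{\Theta(\bar x)}$;
- **(H2)** $\Theta(x)=a_0+O(e^{-\gamma\operatorname{Re}x})$ for $\operatorname{Re}x\ge1$;
- **(H3)** $\Theta(i+1/u)=O(|u|^re^{-A\operatorname{Re}u})$ for $\operatorname{Re}u\ge1$.

For $\operatorname{Re}s>r$ put
$$\eta(s)=\int_0^\infty(\Theta(x)-a_0)\,x^{s-1}\,dx.$$
Step 1 below continues $\eta$ to $\operatorname{Re}s>0$.

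**Theorem 2.** *Let $c_j,\lambda_j$ be as in Theorem 1, let $|\operatorname{Re}z|,|\operatorname{Im}z|<\sqrt{2A}$, and define $F$ by (1). Then $F(r/2+it)$ is a real-valued analytic function of $t\in\mathbb R$. It either vanishes identically or changes sign infinitely often.*

**Deduction of Theorem 1.** With $q=e^{-\pi x}$, Jacobi's product $\theta=\prod_{n\ge1}(1-q^{2n})(1+q^{2n-1})^2$ has no zeros in $|q|<1$. So $\Theta=\theta^\alpha=1+\sum r_\alpha(n)q^n$ is holomorphic there, which gives (H2) with $a_0=1$.

Poisson summation gives $\theta(1/u)=\sqrt u\,\theta(u)$ and
$$\theta(i+1/u)=\sum_{n\in\mathbb Z}(-1)^ne^{-\pi n^2/u}=\sqrt u\sum_{n\in\mathbb Z}e^{-\pi(n+1/2)^2u}.$$
The first identity gives (H1) with $r=\alpha/2$ for $x>0$, and hence on $H$. Since $|\Theta|=|\theta|^\alpha$, the second gives (H3) with $A=\pi\alpha/4$. Thus $\sqrt{2A}=\sqrt{\pi\alpha/2}$.

Finally, Cauchy's estimate on $|q|=e^{-\pi/n}$ gives $|r_\alpha(n)|\le e^\pi\theta(1/n)^\alpha\ll n^{\alpha/2}$. Termwise integration for large $\operatorname{Re}s$ then shows that $\eta=\eta_\alpha$. Either alternative in Theorem 2 gives infinitely many zeros. ∎

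## 3. Proof of Theorem 2

Put $w=\bar z^2/4$ and $M(s)={}_1F_1(s;r;w)$. Implied constants may depend on all the fixed data.

### Step 1. Mellin inversion

The function $\phi(x)=\Theta(x)-a_0(1+x^{-r})$ also satisfies (H1). In any sector $|\arg x|\le\beta<\pi/2$, (H2) gives $\phi(x)=O(|x|^{-r})$ for $|x|\ge1$. By (H1), $\phi(x)=O(1)$ in that sector for $|x|\le1$. Hence the formula
$$\eta(s)=\int_0^1\phi(x)x^{s-1}dx+\frac{a_0}{s-r}+\int_1^\infty(\Theta(x)-a_0)x^{s-1}dx$$
continues $\eta$ to $\operatorname{Re}s>0$. For $0<\operatorname{Re}s<r$ its right side equals $\int_0^\infty\phi(x)x^{s-1}dx$. In particular,
$$\eta(r/2+it)=\int_{\mathbb R}h(\xi)e^{it\xi}\,d\xi,\qquad h(\xi)=e^{r\xi/2}\phi(e^\xi).$$
This is real, because (H1) gives $h(-\xi)=\overline{h(\xi)}$ for real $\xi$.

In the strip $|\operatorname{Im}\xi|\le\beta$, the function $h$ is holomorphic and $O(e^{-r|\operatorname{Re}\xi|/2})$. Moving the path to $\operatorname{Im}\xi=\pm\beta$ gives
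$$\eta(r/2+it)=O_\beta(e^{-\beta|t|})\qquad(0<\beta<\pi/2).\tag{2}$$
Fourier inversion for $x>0$, followed by the identity theorem, now gives
$$\phi(x)=\frac1{2\pi}\int_{\mathbb R}\eta(s)\,x^{-s}\,dt\qquad(x\in H,\ s=r/2+it).\tag{3}$$

### Step 2. Kummer's function as a Cauchy integral

Define the entire function
$$E(v)=\sum_{n\ge0}\frac{v^n}{(r)_n}=1+v\int_0^1e^{v(1-\xi)}\xi^{r-1}\,d\xi.$$
The second equality follows from $\int_0^1(1-\xi)^n\xi^{r-1}d\xi=n!/(r)_{n+1}$. It shows that
$$E(v)\ll(1+|v|)\,(1+e^{\operatorname{Re}v}).\tag{4}$$

For $\Phi$ holomorphic on $H$, put
$$T\Phi(x)=\frac1{2\pi i}\oint E\Big(\frac{wx}{x-y}\Big)\,\Phi(y)\,\frac{dy}{y-x}.\tag{5}$$
The contour is any positively oriented circle in $H$ enclosing $x$. The choice does not matter, since the integrand is holomorphic on $H\setminus\{x\}$.

Near $y=x$ we have
$$y^{-s}=x^{-s}\sum_{n\ge0}\frac{(s)_n}{n!}\Big(\frac{x-y}x\Big)^n.$$
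Taking the residue in (5), we see that $T$ sends $x^{-s}$ to $M(s)x^{-s}$. Note that $M(0)=1$ and $M(r)=e^w$. Applying $T$ to (3) therefore gives
$$T\Theta(x)-a_0(1+e^wx^{-r})=\frac1{2\pi}\int_{\mathbb R}\eta(s)M(s)\,x^{-s}\,dt\qquad(s=r/2+it).\tag{6}$$
To justify this, note that the circle is compact in $H$, so on it $y^{-s}\ll e^{\beta'|t|}$ for some $\beta'<\pi/2$. By (2), Fubini's theorem applies, and the integral in (6) converges absolutely.

### Step 3. The choice of circle

We claim that
$$T\Theta(ie^{-i\delta})=O(e^{-\gamma/\delta})\qquad(\delta\to0^+).\tag{7}$$
Let $x=ie^{-i\delta}$, so that $1/(x-i)=1/\delta+O(1)$. If $z=0$, then $T\Theta=\Theta$, and (7) follows from (H3). Otherwise put
$$\kappa=\kappa_1+i\kappa_2=\frac{e^{-i\pi/4}\,\bar z}{2\sqrt A},\qquad\text{so that}\quad A\kappa^2=-iw.$$
The hypothesis on $z$ says precisely that
$$|\kappa_1|+|\kappa_2|=\frac{\max(|\operatorname{Re}z|,|\operatorname{Im}z|)}{\sqrt{2A}}<1.\tag{8}$$
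In particular $0<|\kappa|<1$. For $|\sigma|\le|\kappa|$ set
$$y=i+\frac1u,\qquad u=\frac{1-\sigma}{x-i}=\frac{1-\sigma}\delta+O(1).$$
Then, uniformly in $\sigma$,
$$\operatorname{Re}u\ge\frac{1-|\kappa|}\delta-O(1).\tag{9}$$
So for small $\delta$, the Möbius map $\sigma\mapsto y$ sends the disc $|\sigma|\le|\kappa|$ to a disc in $H$, and it sends $0$ to $x$. We take the boundary of this disc as the contour in (5), parametrized by $\sigma=\kappa e^{i\vartheta}$ with $0\le\vartheta\le2\pi$. On it,
$$y-x=\frac\sigma u,\qquad \Big|\frac{dy}{y-x}\Big|=\frac{d\vartheta}{|1-\sigma|}\ll d\vartheta.$$

Since $xu=iu+1-\sigma$, the argument of $E$ in (5) is
$$v=-\frac{wxu}\sigma=\frac{A\kappa^2u}\sigma+O(1).$$
Thus $u$ and $v$ are $O(1/\delta)$, and
$$v-Au=-\frac A\delta(1-\sigma)\Big(1-\frac{\kappa^2}\sigma\Big)+O(1)=-\frac A\delta\,(1-2\kappa\cos\vartheta+\kappa^2)+O(1).$$
By (8),
$$\operatorname{Re}(1-2\kappa\cos\vartheta+\kappa^2)\ge(1-|\kappa_1|)^2-\kappa_2^2>0.$$
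Combining this with (4), (H3) and (9), we get, uniformly on the contour,
$$E(v)\,\Theta(y)\ll\delta^{-r-1}\big(e^{-A\operatorname{Re}u}+e^{\operatorname{Re}(v-Au)}\big)\ll e^{-\gamma/\delta}.$$
This proves (7).

### Step 4. Moments

On the critical line, (1) reads $F(r/2+it)=\sum_jc_j\,g(t+\lambda_j)$, where
$$g(t)=\eta(r/2+it)\,\big\{{}_1F_1(r/2-it;r;\bar w)+M(r/2+it)\big\}.$$
The function $g$ is holomorphic for $|\operatorname{Im}t|<r/2$, and the sum over $j$ converges locally uniformly there. For real $t$ we have $g(t)=2\operatorname{Re}\,(\eta M)(r/2+it)$. Hence
$$Z(t)=e^{\pi t/2}F(r/2+it)$$
is real-valued and analytic on $\mathbb R$.

In (6) take $x=e^{i\omega}$ with $\omega=\pi/2-\delta$, multiply by $4\pi x^{r/2}$, and take real parts. By (7),
$$\int_{\mathbb R}g(t)e^{\omega t}\,dt=Be^{ir\omega/2}+\bar Be^{-ir\omega/2}+O(e^{-\gamma/\delta}),\qquad B=-2\pi a_0(1+e^{\bar w}).$$
Replacing $g(t)$ by $g(t+\lambda_j)$ multiplies this absolutely convergent integral by the uniformly bounded factor $e^{-\omega\lambda_j}$. We may therefore multiply by $c_j$ and sum over $j$, obtaining
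$$\int_{\mathbb R}Z(t)e^{-\delta t}\,dt=\sum_nd_ne^{-\delta\tau_n}+O(e^{-\gamma/\delta}).\tag{10}$$
Here $(\tau_n)$ is a bounded sequence listing the numbers $-\lambda_j\pm ir/2$. The $d_n$ do not depend on $\delta$, and $\sum|d_n|<\infty$.

Fix an integer $m\ge1$ and put
$$K_\delta(t)=e^{-\delta t}\Big(\frac{1-e^{-\delta t}}\delta\Big)^m.$$
For real $t$ this has the sign of $t^m$. As $\delta\to0^+$ it tends to $t^m$, locally uniformly in $\mathbb C$. It is also a linear combination of $e^{-\delta t},\dots,e^{-(m+1)\delta t}$ with coefficients $O_m(\delta^{-m})$. So (10) gives
$$\lim_{\delta\to0^+}\int_{\mathbb R}Z(t)K_\delta(t)\,dt=\lim_{\delta\to0^+}\sum_nd_nK_\delta(\tau_n)=\sum_nd_n\tau_n^m.\tag{11}$$

Suppose that $Z$ changes sign only finitely often. Choose $R\ge\sup|\tau_n|$ so that $Z$ does not change sign on $t>R$ or on $t<-R$. Then, either for all even $m$ or for all odd $m$, the product $ZK_\delta$ keeps one sign on the whole set $|t|>R$. For these $m$, Fatou's lemma and (11) give
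$$\int_{|t|>R}|t|^m|Z(t)|\,dt\le\Big|\sum_nd_n\tau_n^m-\int_{-R}^Rt^mZ(t)\,dt\Big|\le R^m\Big(\sum_n|d_n|+\int_{-R}^R|Z(t)|\,dt\Big).$$
Divide by $R^m$ and let $m\to\infty$. This forces $Z(t)=0$ for $|t|>R$. By analyticity, $Z$ vanishes identically. ∎

**Remark.** The first alternative in Theorem 2 can occur even for a single nonzero term. If $z^2=4\pi i$, which Theorem 1 allows when $\alpha>4$, Kummer's transformation shows that the two hypergeometric terms in (1) cancel on the critical line.

## 4. The three companion theorems

Theorems 1.2–1.4 of [7] assert that (1) has infinitely many critical zeros for three other choices of $\eta$ and $r$. By Theorem 2, it suffices to check (H1)–(H3). In each case (H2) is immediate, and termwise integration identifies $\eta$.

When $a_0=0$, we may allow a constant factor $W$ with $|W|=1$ on the right of (H1). Indeed $W^{-1/2}\Theta$ then satisfies (H1), and this rescaling does not affect the zeros of $F$.

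We use Poisson summation in the following form. If $P$ has period $N$ in each coordinate of $\mathbb Z^\ell$ and $\psi$ is a Schwartz function on $\mathbb R^\ell$, then
$$\sum_nP(n)\psi(n)=\sum_m\widehat P(m)\,\widehat\psi(m/N),\qquad \widehat P(m)=N^{-\ell}\sum_{n\bmod N}P(n)e^{2\pi i\,m\cdot n/N}.\tag{12}$$
Here $\widehat\psi(\xi)=\int\psi(y)e^{-2\pi i\,y\cdot\xi}dy$. If some translation sends $P$ to $-P$, then $\widehat P(0)=0$.

### Epstein zeta functions ([7, Theorem 1.2])

Let $Q(n)=an_1^2+bn_1n_2+cn_2^2$ be integral and positive definite. Assume that $\gcd(a,b,c)=1$ and $\Delta=4ac-b^2=q^2$, with $q>0$ and $q\equiv2\pmod4$. Take
$$\Theta(x)=\sum_{n\in\mathbb Z^2}e^{-2\pi Q(n)x/q},\qquad r=a_0=1,\qquad \eta(s)=(2\pi/q)^{-s}\Gamma(s)\sum_{n\ne0}Q(n)^{-s}.$$
The function $\psi(y)=e^{-2\pi Q(y)/(qu)}$ has transform $\widehat\psi(\xi)=u\,e^{-2\pi uQ(\xi_2,-\xi_1)/q}$. So (12) with $P=1$ gives (H1). With $P(n)=e^{-2\pi iQ(n)/q}$ and $N=q$, it gives
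$$\Theta(i+1/u)=u\sum_{m\in\mathbb Z^2}\widehat P(m)\,e^{-2\pi uQ(m_2,-m_1)/q^3}.$$

Since $q$ is even, so is $b$. By symmetry we may therefore assume that $a$ is odd. Then $Q(n_1+q/2,n_2)\equiv Q(n)+q/2\pmod q$, so $\widehat P(0)=0$. Hence (H3) holds with $A=2\pi/q^3$. Theorem 2 applies for
$$|\operatorname{Re}z|,|\operatorname{Im}z|<2\sqrt\pi\,\Delta^{-3/4},$$
which is the region in [7].

### Dirichlet characters ([7, Theorem 1.3])

Let $\chi$ be primitive modulo $q>1$, with $\chi(-1)=(-1)^d$ and $d\in\{0,1\}$. If $d=0$, assume that $4\nmid q$; primitivity then forces $q$ to be odd. For an integer $k\ge1$ take
$$\theta_\chi(x)=\sum_{n\in\mathbb Z}n^d\chi(n)e^{-\pi n^2x/q},\qquad\Theta=\theta_\chi^k,\qquad r=k(d+\tfrac12),\qquad a_0=0.$$
Then
$$\eta(s)=(\pi/q)^{-s}\Gamma(s)\sum_{0\ne n\in\mathbb Z^k}\frac{n_1^d\chi(n_1)\cdots n_k^d\chi(n_k)}{(n_1^2+\dots+n_k^2)^s}.$$
The classical formula $\theta_\chi(1/x)=Wx^{d+1/2}\theta_{\bar\chi}(x)$, where $|W|=1$ [1, Chapter 9], gives (H1) up to a unimodular constant.

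Formula (12) with $P(n)=\chi(n)e^{-\pi in^2/q}$ and $N=2q$ gives
$$\theta_\chi(i+1/u)=\sqrt{qu}\,\sum_{m\in\mathbb Z}\widehat P(m)\,(-ium/2)^d\,e^{-\pi m^2u/(4q)}.$$
The term $m=0$ vanishes. This is clear if $d=1$, and if $d=0$ it follows from $P(n+q)=-P(n)$. Taking $k$th powers gives (H3) with $A=k\pi/(4q)$. Theorem 2 applies for
$$|\operatorname{Re}z|,|\operatorname{Im}z|<\sqrt{k\pi/(2q)}.$$
This is the region in [7] dilated by $\sqrt k$.

### Cusp forms ([7, Theorem 1.4])

Let $f(\tau)=\sum_{n\ge1}a_f(n)e^{2\pi in\tau}$ be a cusp form of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$ with real coefficients. Let $q\ge1$ and $p^2\equiv1\pmod q$. Take
$$\Theta(x)=f\Big(\frac{p+ix}q\Big),\qquad r=k,\qquad a_0=0,\qquad\eta(s)=(2\pi/q)^{-s}\Gamma(s)\sum_{n\ge1}\frac{a_f(n)e^{2\pi ipn/q}}{n^s}.$$
For integers $a,c,d$ with $c>0$ and $ad\equiv1\pmod c$, modularity says that
$$f\Big(\frac{a+i/v}c\Big)=(iv)^kf\Big(\frac{-d+iv}c\Big)\qquad(v\in H).\tag{13}$$
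Since the coefficients are real, the case $a=d=p$, $c=q$ gives (H1) up to the factor $i^k$.

Next write $(p-1)/q=a/c$ in lowest terms, and take $v=qu/c$ in (13). The left side is $\Theta(i+1/u)$, and the right side is $O(|u|^ke^{-2\pi q\operatorname{Re}u/c^2})$ for $\operatorname{Re}u\ge1$. Hence (H3) holds with $A=2\pi q/c^2$. Theorem 2 applies for
$$|\operatorname{Re}z|,|\operatorname{Im}z|<2\gcd(p-1,q)\sqrt{\pi/q}.$$
This is the region in [7] dilated by $\gcd(p-1,q)$.
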